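\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\taut}{\mathrm{TAut}}
\newcommand{\pa}{\partial}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hL}{\widehat{L}}

\title{Goldman formality determines the boundary loops:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider an oriented surface which is compact, connected and not closed.
Alekseev, Kawazumi, Kuno and Naef proved that a group-like expansion of its fundamental group which respects the Goldman bracket is conjugate to a special expansion. They deduced that Goldman-Turaev formality implies the Kashiwara-Vergne equations up to conjugation.
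We give a short proof of their theorem for every genus and every number of boundary components.
It uses the Poincar\'e-Birkhoff-Witt theorem and the formula for the necklace bracket, and it does not require the center of the necklace Lie algebra to be known.
\end{abstract}

\section{Introduction}

Fix a field $\K$ of characteristic zero and a compact connected oriented surface $\Sigma$ with $\pa\Sigma\neq\emptyset$.
Intersections of curves turn the span $\mathfrak g$ of free homotopy classes of loops into a Lie algebra \cite{Go86}. Once $\Sigma$ is framed, self-intersections turn it into a Lie bialgebra \cite{Tu91,highergenus}.
The formality problem is to identify the completion $\hg$ with its associated graded $\gr\,\hg$, which is a necklace Lie algebra \cite{BB02,Ginz01}.

Candidates for such an identification come from group-like expansions $\theta$ of $\pi_1(\Sigma)$.
Suppose for now that $\pa \Sigma$ is a single loop $\gamma_0$, and let $\omega\in\wedge^2H_1(\Sigma,\K)$ be the symplectic element.
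By work of Kawazumi-Kuno \cite{KK14,KK16} and of Massuyeau-Turaev \cite{MT13}, Massuyeau's condition $\theta(\gamma_0)=e^\omega$ \cite{Mas12} guarantees that $\theta$ respects the Lie brackets.
Alekseev, Kawazumi, Kuno and Naef established the converse:

\begin{thm}[\cite{AKKN}; see Theorem \ref{thm:main} for arbitrary boundary]
\label{thm:intro}
When the map $\hg\to\gr\,\hg$ defined by a group-like expansion $\theta$ respects the Lie brackets, $\theta(\gamma_0)$ is conjugate to $e^\omega$ by a group-like element.
\end{thm}

Together with an earlier theorem of the same authors, this shows that the expansions solving the Lie bialgebra formality problem are exactly the conjugates of those coming from solutions of the Kashiwara-Vergne equations (Theorem \ref{thm:KV}).

The proof in \cite{AKKN} has two halves.
The first quotes the description of the center of $\gr\,\hg$. This is due to Crawley-Boevey, Etingof and Ginzburg \cite{CBEG07}; for algebraic proofs, see \cite{highergenus} and, in the setting of quivers, \cite[Proposition 6.22]{Shen}.
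The second half shows that a Lie series is conjugate to $\omega$ if its powers give the same cyclic words as those of $\omega$.
It rests on normalizer and centralizer computations in the tensor algebra and its tensor square, and on a long contraction argument \cite[\S5]{AKKN}.

In this paper, we pass directly from centrality to conjugacy.
Write $|a|$ for the class of $a$ in the space of cyclic words, and let $z$ be the leading term of the logarithm of a boundary loop; for connected boundary, $z=\pm\omega$.

\begin{thm}[$=$ Theorem \ref{thm:conj}]
Let $\ell$ be a Lie series with leading term $z$. If $|\ell^m|$ is central in $\gr\,\hg$ for every $m\ge1$, then $\ell$ is conjugate to $z$.
\end{thm}

This statement also follows from the results in \cite{AKKN}; our contribution is the proof.
Write $\ell=z+b+\cdots$, where $b$ is the first correction term.
We only aim to show that $b$ lies in the large subspace $zT+Tz$ of the free associative algebra $T$. By the Poincar\'e-Birkhoff-Witt (PBW) theorem, this already allows us to conjugate $b$ away.
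To get there, we bracket $|bz^m|$ with a power of a linear element and read off the coefficient of one word.
Neither the center nor any centralizer or normalizer is computed.

Several ingredients have precedents.
Starting from the centrality of boundary loops, and conjugating one degree at a time, are both taken from \cite{AKKN}.
Lemma \ref{lem:trace} is a weak form of \cite[Proposition A.2]{genus0} and \cite[Proposition 3.10]{AKKN}.
As in \cite[\S 5]{AKKN}, we prove it by contracting a cyclic symmetrization, but we contract with the word $(xyyx)^k$, which removes all the cross terms at once.
For a generator $z$ of a free Lie algebra of rank two, Lemma \ref{lem:PBW} is due to Schneps \cite[Proposition 2.2]{Schneps}, with a different proof; a related criterion appears in \cite[\S3]{KM}.
Probing an element with high powers is a familiar device, see \cite[Appendix A]{genus0} and \cite{Kab}.

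Section \ref{sec:setup} fixes notation, states the theorem in general and recalls how the Kashiwara-Vergne equations follow from it.
In Section \ref{sec:free}, we reduce the conjugacy theorem to Proposition \ref{prop:key}.
Section \ref{sec:main} deduces the main theorem and two further results of \cite{AKKN}.
Proposition \ref{prop:key} is proved in Section \ref{sec:key}.

\tableofcontents

\section{Setup and statement of results}
\label{sec:setup}

\subsection{Expansions}

Let $\Sigma$ have genus $g$ and $n+1$ boundary components. We exclude the disk, for which there is nothing to prove.
Base $\pi=\pi_1(\Sigma)$ on the boundary, and take standard free generators $\alpha_i,\beta_i$ $(1\le i\le g)$ and $\gamma_j$ $(1\le j\le n)$. The boundary components are represented by $\gamma_1,\dots,\gamma_n$ and
\[
\gamma_0=\prod_{i=1}^g\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\prod_{j=1}^n\gamma_j .
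\]

Let $T=\bigoplus_d T_d$ be the free associative algebra on the \emph{standard generators} $x_i,y_i$ of weight $1$ and $z_1,\dots,z_n$ of weight $2$. Let $L=\bigoplus_d L_d\subset T$ be the free Lie algebra on them.
The weight completions are denoted by $A$ and $\hL$.
Throughout, \emph{conjugate} means conjugate by a group-like element, that is, by an element of $\exp(\hL)$. Put
\[
\omega=\sum_{i=1}^g[x_i,y_i]+\sum_{j=1}^nz_j,\qquad z_0=-\omega .
\]

Filter $\K\pi$ multiplicatively by giving $\alpha_i-1,\beta_i-1$ weight $1$ and $\gamma_j-1$ weight $2$.
Sending the classes of these elements to $x_i,y_i,z_j$ $(j\geq 1)$ identifies the completed associated graded with $A$ \cite{highergenus}.
The class of $\gamma_0-1$ in weight $2$ is then $\omega$.

\begin{dfn}[\cite{highergenus}]
An isomorphism $\theta\colon\widehat{\K\pi}\to A$ of complete filtered Hopf algebras with $\gr\,\theta=\mathrm{id}$ is a \emph{group-like expansion}.
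It is \emph{special} if $\theta(\gamma_0)=e^\omega$ and $\theta(\gamma_j)$ is conjugate to $e^{z_j}$ for $1\le j\le n$.
\end{dfn}

\subsection{The Goldman bracket and its graded version}

For an algebra $B$, let $a\mapsto|a|$ be the projection onto $|B|=B/[B,B]$; if $B$ is complete, we divide by the closure of $[B,B]$.
Then $\mathfrak g=|\K\pi|$, and the Goldman bracket extends continuously to $\hg=|\widehat{\K\pi}|$.
A group-like expansion gives a linear isomorphism from $\hg$ to $\gr\,\hg=|A|$.

The graded bracket is the necklace bracket \cite{highergenus} (see also \cite[\S4.2]{AKKN}), which we now write out.
For a standard generator $u$, the cyclic derivative is
\[
\frac{\pa}{\pa u}|u_1\cdots u_r|=\sum_{k:\,u_k=u}u_{k+1}\cdots u_ru_1\cdots u_{k-1}.
\]
To $\varphi\in|A|$ one attaches the continuous derivation $\sigma_\varphi$ of $A$ given by
\begin{equation}
\label{eq:sigma}
\sigma_\varphi(x_i)=-\frac{\pa\varphi}{\pa y_i},\qquad
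\sigma_\varphi(y_i)=\frac{\pa\varphi}{\pa x_i},\qquad
\sigma_\varphi(z_j)=\Big[z_j,\frac{\pa\varphi}{\pa z_j}\Big]\quad(j\ge1).
\end{equation}
It annihilates $\omega$, since the sum $\sigma_\varphi(\omega)=\sum_u[u,\pa\varphi/\pa u]$ telescopes.
Up to an overall sign convention, which plays no role here,
\[
[\varphi,|a|]_{\gr}=|\sigma_\varphi(a)|.
\]
This bracket is homogeneous of weight $-2$. Hence the homogeneous components of a central element are central.

\subsection{The main result}

\begin{thm}[\cite{AKKN}, Theorem 2.5]
\label{thm:main}
Suppose that the map $\hg\to\gr\,\hg$ defined by a group-like expansion $\theta$ is an isomorphism of Lie algebras.
Then $\theta(\gamma_0)$ is conjugate to $e^\omega$, and $\theta(\gamma_j)$ is conjugate to $e^{z_j}$ for $1\le j\le n$.
Equivalently, some conjugate of $\theta$ is special.
\end{thm}

\subsection{Consequence for the Kashiwara-Vergne equations}

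For completeness, we recall the deduction given in \cite[\S2.4]{AKKN}. We claim no simplification of this step or of the theorem it quotes, and the later sections do not use it.

Let $\theta_{\exp}$ be the expansion sending $\alpha_i,\beta_i,\gamma_j$ $(j\ge1)$ to $e^{x_i},e^{y_i},e^{z_j}$, and put $\xi=\log\theta_{\exp}(\gamma_0)$.
Group-like expansions are the maps $\theta_F=F^{-1}\circ\theta_{\exp}$, where $F$ is an automorphism of $\hL$ with $\gr\,F=\mathrm{id}$.
The group $\taut$ consists of such $F$ together with elements $f_j\in\hL$ satisfying $F(z_j)=e^{-f_j}z_je^{f_j}$ for $1\le j\le n$.
Its Lie algebra consists of derivations $E$ of positive weight together with elements $E_j\in\hL$ satisfying $E(z_j)=[z_j,E_j]$.

Fix a framing $f$, with rotation numbers $\rot_f$.
For $a\in A$ with no constant term, write $a=\sum_ua_uu$, summing over the standard generators.
Let $j_f\colon\taut\to|A|$ be the group $1$-cocycle integrating the Lie algebra cocycle
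$E\mapsto\sum_u|E(u)_u|-\sum_{j=1}^n\rot_f(\gamma_j)|E_j|$, and set
\[
\mathbf q=\sum_{i=1}^g\Big|\log\frac{e^{x_i}-1}{x_i}+\log\frac{e^{y_i}-1}{y_i}+\rot_f(\beta_i)x_i-\rot_f(\alpha_i)y_i\Big| .
\]
Consider the following equations for $F\in\taut$ and $c\in\hL$:
\begin{gather}
F(\omega)=e^{-c}\xi e^{c},\tag{KV I$'$}\\
j_f(F)+\rot_f(\gamma_0)|c|=\mathbf q+\sum_{j=1}^n|h_j(z_j)|-|h(\xi)|\quad\text{for some }h_j,h\in\K[[s]].\tag{KV II$'$}
\end{gather}
For $c=0$ they are the Kashiwara-Vergne equations (KV I) and (KV II).

\begin{thm}[\cite{highergenus}; restated in \cite{AKKN}, Theorem 2.8]
\label{thm:quoted}
For $F\in\taut$ satisfying {\rm(KV I)}, equation {\rm(KV II)} holds exactly when $\theta_F\colon\hg\to\gr\,\hg$ is an isomorphism of Lie bialgebras for the framing $f$.
\end{thm}

\begin{thm}[\cite{AKKN}, Theorem 2.9]
\label{thm:KV}
The group-like expansions giving Lie bialgebra isomorphisms $\hg\to\gr\,\hg$ are exactly the $\theta_F$ for which $F\in\taut$ and some $c\in\hL$ solve {\rm(KV I$'$)} and {\rm(KV II$'$)}.
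\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, we need only consider $\theta_F$ with $F\in\taut$ satisfying (KV I$'$) for some $c$.
Let $G\in\taut$ be the automorphism $a\mapsto e^{c}ae^{-c}$, with all $f_j=-c$. It acts trivially on $|A|$.
From $[u,c]_u=uc_u-c$ and the Poincar\'e-Hopf theorem we get
\[
j_f(G)=-\Big(1-2g-n-\sum_{j=1}^n\rot_f(\gamma_j)\Big)|c|=\rot_f(\gamma_0)|c|.
\]
So $GF$ satisfies (KV I), and (KV II) for $GF$ is the same as (KV II$'$) for $(F,c)$.
Since $\theta_{GF}$ and $\theta_F$ agree on $\hg$, Theorem \ref{thm:quoted} finishes the proof.
\end{proof}

\section{Conjugacy in free Lie algebras}
\label{sec:free}

In this section and in Section \ref{sec:key}, $z$ is one of the elements $z_0,z_1,\dots,z_n\in L_2$, and
\[
J=zT+Tz .
\]
This is a graded subspace of $T$.

\subsection{A PBW type projection}

\begin{lem}
\label{lem:PBW}
If $b\in L_d\cap J$ and $d\ge3$, then $b=[z,c]$ for some $c\in L_{d-2}$.
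\end{lem}

\begin{proof}
Choose a graded complement $L'$ of $\K z$ in $L$. It contains $L_k$ for all $k\ge3$, so it contains $b$ and $[z,L]$.
The PBW theorem, for an ordered basis of $L'$ followed by $z$, gives
\[
T=Tz\oplus\bigoplus_{k\ge0}\sym^kL',
\]
where the symmetric powers are embedded by symmetrization.
Every summand is graded and stable under $\ad_z$. Hence the projection $\varpi$ onto $\sym^1L'=L'$ preserves weights and commutes with $\ad_z$.
Write $b=za+a'z=[z,a]+(a+a')z$ with $a,a'\in T_{d-2}$. Then $b=\varpi(b)=[z,\varpi(a)]$.
\end{proof}

\subsection{The conjugacy theorem}

\begin{thm}
\label{thm:conj}
Let $\ell\in\hL$ be equal to $z$ modulo terms of weight $\ge3$. If $|\ell^m|$ is central in $|A|$ for all $m\ge1$, then $\ell$ is conjugate to $z$.
\end{thm}

The proof rests on the following linear statement, which is established in Section \ref{sec:key}.

\begin{prop}
\label{prop:key}
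Let $b\in L_d$ with $d\ge3$. If $|bz^m|$ is central in $|A|$ for all $m\ge1$, then $b\in J$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Suppose that $\ell\equiv z+b$ modulo weight $>d$, where $b\in L_d$ and $d\ge3$.
The component of $|\ell^{m+1}|$ of weight $2m+d$ is $(m+1)|bz^m|$, so $|bz^m|$ is central.
By Proposition \ref{prop:key} and Lemma \ref{lem:PBW}, $b=[z,c_d]$ with $c_d\in L_{d-2}$. Therefore
\[
e^{c_d}\ell e^{-c_d}\equiv z+b+[c_d,z]=z\quad\text{modulo weight}>d .
\]
Conjugation does not change the elements $|\ell^m|$, so we can carry out this step for $d=3,4,\dots$ in turn.
The products $e^{c_d}\cdots e^{c_4}e^{c_3}$ converge to a group-like element which conjugates $\ell$ to $z$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and applications}
\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

Any loop can be pushed away from $\pa\Sigma$, so $|\gamma_j^k|$ is central in $\mathfrak g$ for $0\le j\le n$ and $k\ge0$.
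By linearity and continuity, $|(\log\gamma_j)^m|$ is central in $\hg$.
Put $\ell_j=\log\theta(\gamma_j)$, which lies in $\hL$ because $\theta(\gamma_j)$ is group-like.
As $\theta$ is an isomorphism of Lie algebras, all the elements $|\ell_j^m|$ are central in $|A|$.
As $\gr\,\theta=\mathrm{id}$, we have $-\ell_0\equiv z_0$ and $\ell_j\equiv z_j$ $(j\ge1)$ modulo weight $\ge3$.
Now apply Theorem \ref{thm:conj} to $-\ell_0,\ell_1,\dots,\ell_n$. \qed

\subsection{Automorphisms and cyclic words}

Theorem \ref{thm:conj} also yields two other results of \cite{AKKN}.
Observe that $|z_j^m|$ is central for $0\le j\le n$, because $\sigma_\varphi(z_j)\in[z_j,A]$ for every $\varphi$.

\begin{cor}[\cite{AKKN}, Theorem 2.7]
An automorphism $F$ of $\hL$ with $\gr\,F=\mathrm{id}$ which preserves $[\cdot,\cdot]_{\gr}$ sends each of $\omega,z_1,\dots,z_n$ to a conjugate of itself.
\end{cor}

\begin{proof}
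Apply Theorem \ref{thm:conj} to $\ell=F(z_j)$ for $0\le j\le n$.
\end{proof}

\begin{cor}[\cite{AKKN}, Theorem 3.5]
Let $n=0$. Every $a\in\hL$ with $|e^a|=|e^\omega|$ is conjugate to $\omega$.
\end{cor}

\begin{proof}
As in \cite[\S3.1]{AKKN}, the decomposition $T=\bigoplus_m\sym^mL$ of $L$-modules descends to $|T|=T/[L,T]$. Hence $|a^m|=|\omega^m|$ for all $m$, and these elements are central.
By Theorem \ref{thm:conj}, it remains to see that the leading term of $a$ is $\omega$.

The case $m=1$ shows that $a$ has no linear term. So its quadratic term $a_2$, a skew tensor, satisfies $|a_2^m|=|\omega^m|$.
For $m=2$, sum the cyclic rotations and pair with $\chi\otimes\chi'\otimes\chi\otimes\chi'$, where $\chi,\chi'\in T_1^*$.
This gives the polynomial identity $a_2(\chi,\chi')^2=\omega(\chi,\chi')^2$, so $a_2=\pm\omega$.
The sign is $+$ because $|\omega^3|\ne0$: it contains $|x_1y_1x_1y_1y_1x_1|$ with coefficient $-3$.
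\end{proof}

\section{Proof of Proposition \ref{prop:key}}
\label{sec:key}

We work in an alphabet $X$ adapted to $z=z_j$.
If $n=0$, then $z=-\omega$, and $X$ consists of the $x_i$ and $y_i$.
If $n\ge1$, choose an index $k\ne j$ in $\{0,\dots,n\}$, and let $X$ consist of the $x_i$, the $y_i$ and all of $z_0,\dots,z_n$ except $z_k$.
The relation $\sum_i[x_i,y_i]+z_0+\dots+z_n=0$ shows that $X$ freely generates $T$.

From now on, letters, words and lengths refer to $X$, and $V$ is the span of $X$.
Thus $z$ is a letter if $n\ge1$, and a skew tensor in $V^{\otimes2}$ if $n=0$.

\begin{lem}
\label{lem:trace}
Let $a\in T$ have only terms of weight $\ge3$. If $|az^m|=0$ for all $m\ge1$, then $a\in J$.
\end{lem}

\begin{proof}
Treating each length separately, we may assume that $a\in V^{\otimes r}$ with $r\ge2$.
Let $e\in\{1,2\}$ be the length of $z$, fix an even $m\ge r+6$, and put
\[
W=z^m\quad\text{if }e=1,\qquad W=(x_1y_1y_1x_1)^{m/2}\quad\text{if }e=2 .
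\]
Number the positions of $V^{\otimes(r+em)}$ modulo $r+em$. Let $\tau\colon V^{\otimes(r+em)}\to V^{\otimes r}$ take the coefficient of the word $W$ in positions $r+1,\dots,r+em$.

Let $a^{(s)}$ be the cyclic rotation of $az^m$ in which $a$ occupies positions $s+1,\dots,s+r$. Here $s$ runs over a system of residues with $|s|\le(r+em)/2$.
Since $|az^m|=0$, we have $\sum_sa^{(s)}=0$. Also $\tau(a^{(0)})=\pm a$. So it suffices to show that $\tau(a^{(s)})\in J$ for $s\ne0$.
By the choice of $m$, the factors $z$ cover positions $-2,\dots,s$ if $s>0$, and positions $s+r+1,\dots,r+3$ if $s<0$.

If $e$ divides $s$, then a factor $z$ begins at position $1$ (for $s>0$) or ends at position $r$ (for $s<0$). Hence $\tau(a^{(s)})$ lies in $zT$ or in $Tz$.

Otherwise $e=2$ and $s$ is odd. Then a factor $z$ occupies positions $-2,-1$ (for $s>0$) or $r+2,r+3$ (for $s<0$).
In both places $W$ reads $y_1y_1$, a word which does not occur in $z$. Hence $\tau(a^{(s)})=0$.
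\end{proof}

Now let $b$ be as in Proposition \ref{prop:key}, and sort its words by their last letter: $b=\sum_{u\in X}b_uu$.
Let $\langle\cdot,\cdot\rangle$ be the intersection pairing, so that $\langle x_i,y_i\rangle=-\langle y_i,x_i\rangle=1$ and all other pairs among $x_i,y_i,z_0,\dots,z_n$ give zero.
Given $v\in V$, let $\lambda_u$ be the coefficient of $u$ in $v$ when $u$ is a letter of weight $2$. Put $\lambda_u=0$ for every other $u$ among $x_i,y_i,z_0,\dots,z_n$.

\begin{lem}
\label{lem:P}
For every $v\in V$ which is not a multiple of $z$,
\[
P(v):=\sum_{u\in X}\langle v,u\rangle\,b_u+\sum_{u\in X}(\lambda_u-\lambda_z)\,b_uu\ \in\ zT+Tv .
\]
\end{lem}

\begin{proof}
Put $t=v^d$ and $\varphi=|v^{d+1}|/(d+1)$. Recalling that $z_0=-\omega$, we find that the cyclic derivatives with respect to the standard generators are
\[
\frac{\pa\varphi}{\pa x_i}=\langle v,y_i\rangle t-\lambda_{z_0}[y_i,t],\qquad
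\frac{\pa\varphi}{\pa y_i}=-\langle v,x_i\rangle t+\lambda_{z_0}[x_i,t],\qquad
\frac{\pa\varphi}{\pa z_l}=(\lambda_{z_l}-\lambda_{z_0})t .
\]
By \eqref{eq:sigma} and $\sigma_\varphi(z_0)=0$, the derivation $D=\sigma_\varphi+(\lambda_{z_0}-\lambda_z)[\,\cdot\,,t]$ of $T$ satisfies
\begin{equation}
\label{eq:D}
D(u)=\langle v,u\rangle\,t+(\lambda_u-\lambda_z)[u,t]\qquad\text{for }u=x_i,y_i,z_0,\dots,z_n .
\end{equation}
In particular $D(z)=0$. Inner derivations act trivially on cyclic words, so
\[
|D(b)z^m|=|D(bz^m)|=[\varphi,|bz^m|]_{\gr}=0\qquad(m\ge1).
\]
Since $D$ does not lower weights, Lemma \ref{lem:trace} gives $D(b)\in J$.

We now erase the last $d$ letters of $D(b)$.
Choose $\chi\in V^*$ with $\chi(v)=1$, and with $\chi(z)=0$ if $n\ge1$.
Define a linear map $R=R_\chi\colon T\to T$ by $R(1)=0$ and $R(au)=\chi(u)a$ for $a\in T$, $u\in V$.
By \eqref{eq:D} and the Leibniz rule, $D(b)$ is $P(v)v^d$ plus terms $p\,v^dq$, where $p\in T$ and $q$ is a word of length $l$ with $1\le l\le d$.
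The map $R^d$ sends such a term to a scalar multiple of $pv^l$. Therefore
\[
R^d(D(b))\in P(v)+Tv .
\]

It remains to check that $R^d(D(b))\in zT$.
If $n\ge1$, this holds because $R(Tz)=0$ and $R(zT)\subset zT$.
If $n=0$, write $D(b)=za+a'z$ with $a,a'$ of length $2d-3\ge d$.
Then $R^d(za)=zR^d(a)$, while $R^2(a'z)=0$ because $z$ is skew.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
{\it The case $n\ge1$.}
If $X=\{z\}$, then $L=\K z$ and $b=0$.
Otherwise choose a letter $w\ne z$, and apply Lemma \ref{lem:P} to $v=w-z$.
Here $\lambda_z=-1$, and $\lambda_u\in\{0,1\}$ for the letters $u\ne z$. So $P(v)$ is the sum of an element of weight $d-1$ and
\[
Q=\sum_{u\in X\setminus\{z\}}(\lambda_u+1)\,b_uu\in T_d .
\]
Let $\rho\colon T\to T$ be the linear map which replaces a final letter $z$ by $w$ and fixes all other words.
It annihilates $Tv$ and maps $zT$ into $zT+\K w$, so $\rho(P(v))\in zT+\K w$.
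Moreover, $\rho$ fixes $Q$ and does not raise weights. Taking components of weight $d\ge3$, we get $Q\in zT$.
The coefficients $\lambda_u+1$ are nonzero, so every word of $b$ which does not end with $z$ begins with $z$. That is, $b\in J$.

\smallskip
{\it The case $n=0$.}
If $(g,d)=(1,3)$, then $b\in L_3=[\omega,V]\subset J$.
In all other cases we claim that, for linearly independent $v,w\in V$ and for $p,q\in T_{d-2}$,
\begin{equation}
\label{eq:indep}
pv+qw\in\omega T\quad\Longrightarrow\quad p,q\in\omega T .
\end{equation}
For $d\ge4$ we have $pv+qw=\omega a$ with $a$ of positive length. Applying $R_\chi$ gives $\chi(v)p+\chi(w)q\in\omega T$ for every $\chi\in V^*$, which proves the claim.
For $d=3$ the $2$-tensor $pv+qw$ has rank at most $2$ and is a multiple of $\omega$, whose rank is $2g\ge4$. So it vanishes, and $p=q=0$.

All the $\lambda_u$ are now zero, and $P\colon V\to T_{d-1}$ is the linear map with $P(x_i)=b_{y_i}$ and $P(y_i)=-b_{x_i}$.
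We compute modulo $\omega T$.
By Lemma \ref{lem:P}, for each $v\ne0$ there is $c_v\in T_{d-2}$ with $P(v)\equiv c_vv$.
For distinct letters $v,w$, linearity gives $(c_{v+w}-c_v)v+(c_{v+w}-c_w)w\equiv0$, whence $c_v\equiv c_{v+w}\equiv c_w$ by \eqref{eq:indep}.
Thus a single element $c$ serves for all letters, and
\[
b=\sum_{i=1}^g\big(P(x_i)y_i-P(y_i)x_i\big)\equiv c\sum_{i=1}^g(x_iy_i-y_ix_i)=c\,\omega .
\]
Hence $b\in\omega T+T\omega=J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{genus0}
A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef,
The Goldman-Turaev Lie bialgebra in genus zero and the Kashiwara-Vergne problem,
Adv. Math. 326 (2018), 1--53.

\bibitem{highergenus}
A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef,
The Goldman-Turaev Lie bialgebra and the Kashiwara-Vergne problem in higher genera,
arXiv:1804.09566.

\bibitem{AKKN}
A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef,
Goldman-Turaev formality implies Kashiwara-Vergne,
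Quantum Topol. 11 (2020), 657--689. Statements are numbered as in arXiv:1812.01159.

\bibitem{BB02}
R. Bocklandt and L. Le Bruyn,
Necklace Lie algebras and noncommutative symplectic geometry,
Math. Z. 240 (2002), 141--167.

\bibitem{CBEG07}
W. Crawley-Boevey, P. Etingof and V. Ginzburg,
Noncommutative geometry and quiver algebras,
Adv. Math. 209 (2007), 274--336.

\bibitem{Ginz01}
V. Ginzburg,
Non-commutative symplectic geometry, quiver varieties, and operads,
Math. Res. Lett. 8 (2001), 377--400.

\bibitem{Go86}
W. M. Goldman,
Invariant functions on Lie groups and Hamiltonian flows of surface group representations,
Invent. Math. 85 (1986), 263--302.

\bibitem{Kab}
A. Kabiraj,
Center of the Goldman Lie algebra,
Algebr. Geom. Topol. 16 (2016), 2839--2849.

\bibitem{KM}
H. Kawamura and T. Maesaka,
Kashiwara-Vergne relation for multiple zeta values,
arXiv:2611.37319.

\bibitem{KK14}
N. Kawazumi and Y. Kuno,
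The logarithms of Dehn twists,
Quantum Topol. 5 (2014), 347--423.

\bibitem{KK16}
N. Kawazumi and Y. Kuno,
The Goldman-Turaev Lie bialgebra and the Johnson homomorphisms,
in: Handbook of Teichm\"uller Theory, Vol. V, Eur. Math. Soc., 2016.

\bibitem{Mas12}
G. Massuyeau,
Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant,
Bull. Soc. Math. France 140 (2012), 101--161.

\bibitem{MT13}
G. Massuyeau and V. Turaev,
Fox pairings and generalized Dehn twists,
Ann. Inst. Fourier 63 (2013), 2403--2456.

\bibitem{Schneps}
L. Schneps,
Double shuffle and Kashiwara-Vergne Lie algebras,
J. Algebra 367 (2012), 54--74.

\bibitem{Shen}
X. Shen,
On relative Hochschild cohomology,
arXiv:2612.28032.

\bibitem{Tu91}
V. G. Turaev,
Skein quantization of Poisson algebras of loops on surfaces,
Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 635--704.

\end{thebibliography}

\end{document}
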